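# F-regular and F-pure pairs vs. discrepancies: an elementary proof

Claude

*Autonomous unpublished manuscript*

## Introduction

F-pure rings, introduced by Hochster and Roberts [HR], and strongly F-regular rings, introduced by Hochster and Huneke [HH], are defined by splittings of the Frobenius map. Log canonical and log terminal singularities are defined by discrepancies. Hara and Watanabe extended the first two notions to pairs and linked them to the last two by the following result [HW, Theorem 3.3].

**Theorem.** *Let $A$ be an F-finite normal local ring of characteristic $p>0$, and let $\Delta\ge0$ be a $\mathbb Q$-divisor on $Y=\operatorname{Spec}A$ with $K_Y+\Delta$ $\mathbb Q$-Cartier. If $(A,\Delta)$ is F-pure (resp. divisorially F-regular), then every exceptional prime divisor on a normal proper birational model $X$ of $Y$ has discrepancy $\ge-1$ (resp. $>-1$).*

Two proofs are given in [HW]. The shortest later ones we know are those of Blickle and Schwede [BS, Theorem 7.2.3] and Das and Schwede [DS, Corollary 2.15]. These concern the inequality $\ge-1$, for sharply F-pure pairs and for pairs of index prime to $p$, respectively. All four rest on the isomorphism
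$$\mathcal Hom(F^e_*\mathcal O,\mathcal O)\cong F^e_*\mathcal O((1-q)K),\qquad q=p^e,$$
which comes from Grothendieck duality for Frobenius or from the Cartier operator, and which is needed compatibly on $X$ and $Y$. The later proofs are short because a correspondence between maps and divisors, and its behavior under birational maps, have been developed beforehand.

Our proof uses none of this. Given a splitting $\phi$ and coordinates $x_1,\dots,x_n$ along an exceptional divisor $E$, we write down one rational function,
$$g=\sum_{0\le i_1,\dots,i_n<q}x_1^{q-1-i_1}\cdots x_n^{q-1-i_n}\,\phi(x_1^{i_1}\cdots x_n^{i_n}).$$
Since $\phi(1)=1$, it vanishes to order at most $q-1$ along $E$. Row reduction shows that a change of coordinates multiplies it by the $(q-1)$st power of the Jacobian, so its divisor on $Y$ is at least $(q-1)K_Y+\lfloor(q-1)\Delta\rfloor$. Comparing the two bounds proves the theorem. Both cases follow from one inequality, whatever the index of $K_Y+\Delta$.

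The ingredients have precedents. The function $g$ is the local expression of the section of $\omega^{1-q}$ used by Mehta and Ramanathan [MR] and in [HW], and the strategy of bounding its order along $E$ is due to [HW]. In one variable the sum appears in [vdK, §2]. Its transformation rule is classical, being equivalent to the coordinate independence of the Cartier operator on top forms. Ajit and Apsley [AA, §3] use that operator in explicit coordinates to study discrepancies. Our proof of the rule uses the annihilator of the diagonal ideal, as do Scheja and Storch [SS], and the powers of that ideal, as does Sun [Su]. It ends with an identity on linear forms which for $q=p$ is due to Glynn [Gl]. What we add is the observation that this calculation can replace the whole theory of maps and divisors in the proof of the theorem.

*Throughout, rings are commutative and Noetherian of characteristic $p>0$, and $q=p^e$ with $e\ge1$.*

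## 1. Preliminaries

This section only fixes definitions and recalls standard facts. Let $A$ be a normal local ring which is *F-finite*, that is, finite over $A^p$. Let $L$ be its fraction field and $Y=\operatorname{Spec}A$. For a $\mathbb Q$-divisor $D$ on $Y$, put
$$A(D)=A(\lfloor D\rfloor)=\{h\in L^\times\mid \operatorname{div}_Y(h)+D\ge0\}\cup\{0\}.$$

**Definition 1.1.** Let $\Delta\ge0$ be a $\mathbb Q$-divisor on $Y$. A *$q$-splitting* of an element $c\in A$ is an $A^q$-linear map $\phi\colon A((q-1)\Delta)\to A^q$ with $\phi(c)=1$.

(1) $(A,\Delta)$ is *F-pure* if $1$ has a $q$-splitting for every $q$.

(2) $(A,\Delta)$ is *divisorially F-regular* if each nonzero $c\in A$ outside the minimal primes of $A(-\lfloor\Delta\rfloor)$ has a $q$-splitting for some $q$.

This is [HW, Definition 2.1], rewritten by means of the $q$th power isomorphism $L^{1/q}\to L$. Strong F-regularity requires the condition in (2) for all $c\ne0$, so it implies (2). After localization, we regard a $q$-splitting as an $L^q$-linear map $L\to L^q$.

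**1.2. Coordinates.** A *$p$-basis* of a domain $R$ is a tuple $x=(x_1,\dots,x_n)$ whose monomials with all exponents $<p$ form a basis of $R$ over $R^p$. By iteration, the monomials with all exponents $<q$ then form a basis over $R^q$. Since $R\cong R^p[T_1,\dots,T_n]/(T_i^p-x_i^p)_i$, the module $\Omega_R=\Omega_{R/R^p}$ of absolute differentials is free on $dx_1,\dots,dx_n$. We write $dx=dx_1\wedge\dots\wedge dx_n$. A $p$-basis of $R$ is also a $p$-basis of its fraction field.

An F-finite regular local ring $R$ with residue field $k$ has a $p$-basis: take a regular system of parameters $x_1,\dots,x_d$, followed by lifts of a $p$-basis of $k$. Indeed, $R$ is free over $R^p$ by Kunz's theorem [Ku] (for a discrete valuation ring, simply because it is finite and torsion-free). The monomials in question form a $k^p$-basis of $R/(x_1^p,\dots,x_d^p)$, so Nakayama's lemma applies.

**1.3. Canonical divisors.** Let $[L:L^p]=p^n$ and fix a nonzero form $\eta\in\bigwedge^n\Omega_L$. Let $f\colon X\to Y$ be proper and birational with $X$ normal. For a prime divisor $P$ on $X$, with valuation $v_P$, choose a $p$-basis $y$ of the F-finite discrete valuation ring $\mathcal O_{X,P}$ and write $\eta=u\,dy$. The canonical divisor $K_X=\operatorname{div}_X(\eta)$ has coefficient $v_P(u)$ along $P$. Likewise $K_Y=\operatorname{div}_Y(\eta)=f_*K_X$.

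*Remark 1.4.* For rings essentially of finite type over a perfect field, 1.3 is the usual definition. In general it agrees with the definition by dualizing sheaves used in [HW]. This is known (see [BBST] for much more), but we include the verification to show that no duality for Frobenius is involved.

By Gabber [Ga, Remark 13.6], $A$ is a quotient of an F-finite regular local ring $S$. A dualizing complex of $A$ is unique up to shift, so dualizing sheaves may be computed relative to $S$. By Chow's lemma and normality, some regular open set $U\subseteq X$ with complement of codimension $\ge2$ is locally closed in $W=\mathbb P^m_S$. Let $\mathcal C$ be its conormal bundle. The adjunction formula for a regular embedding [H, III, §7] gives
$$\omega_U\cong\det\Omega_{W/S}|_U\otimes(\det\mathcal C)^{-1}.$$
By 1.2, $\Omega_S$ is free, so $\det\Omega_{W/S}\cong\det\Omega_W$. Also by 1.2, the ideal of $U$ is locally generated by part of a $p$-basis, so $0\to\mathcal C\to\Omega_W|_U\to\Omega_U\to0$ is exact. Hence $\omega_U\cong\det\Omega_U$. The two definitions therefore give the same divisors $K_X$, and in both one takes $K_Y=f_*K_X$.

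## 2. Splittings and Jacobians

Fix $q$ and an $L^q$-linear map $\phi\colon L\to L^q$. Let $I=(i_1,\dots,i_n)$ run through $\{0,\dots,q-1\}^n$, and put $I'=(q-1-i_1,\dots,q-1-i_n)$. For a $p$-basis $x$ of $L$ and $h\in L$, define
$$G_x(h)=\sum_I x^{I'}\phi(hx^I).$$

**Lemma 2.1.** *If $x$ and $y$ are $p$-bases of $L$ and $dx=u\,dy$, then*
$$G_x(h)=h\,G_x(1)\qquad\text{and}\qquad G_x(1)=u^{q-1}G_y(1).$$

*Proof.* View $L\otimes_{L^q}L$ as an $L$-algebra through the first factor, and put $\delta h=h\otimes1-1\otimes h$. Then $(\delta h)^q=0$. The polynomial identity $(s-t)^{q-1}=\sum_{i=0}^{q-1}s^{q-1-i}t^i$ gives
$$\theta_x:=\prod_{i=1}^n(\delta x_i)^{q-1}=\sum_I x^{I'}\otimes x^I.$$
So the $L$-linear map $a\otimes b\mapsto a\phi(b)$ sends $(1\otimes h)\theta_x$ to $G_x(h)$. It is enough to show that $(\delta h)\theta_x=0$ and $\theta_x=u^{q-1}\theta_y$.

Let $M$ be the ideal $(\delta y_1,\dots,\delta y_n)$. Since $(\delta y_j)^q=0$, we have $M^{n(q-1)+1}=0$. Every $h\in L$ is a polynomial in $y$ over $L^q$, so Taylor's formula gives
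$$\delta h\equiv\sum_j\frac{\partial h}{\partial y_j}\,\delta y_j\pmod{M^2}.$$
In particular $\delta h\in M$, and $\theta_x$ is a product of $n(q-1)$ elements of $M$. Hence $(\delta h)\theta_x=0$, and the factors of $\theta_x$ matter only modulo $M^2$:
$$\theta_x=\prod_i\ell_i^{\,q-1},\qquad \ell_i=\sum_j\frac{\partial x_i}{\partial y_j}\,\delta y_j.$$
Any $L$-linear form in the $\delta y_j$ has $q$th power zero. Thus for $i\ne k$ and $\lambda\in L$,
$$(\ell_i+\lambda\ell_k)^{q-1}\ell_k^{\,q-1}=\ell_i^{\,q-1}\ell_k^{\,q-1}.$$
So adding a multiple of one row of $(\partial x_i/\partial y_j)$ to another changes neither the product nor the determinant $u$. Such operations make this invertible matrix diagonal, and then the product is $u^{q-1}\theta_y$. $\square$

## 3. Main Theorem

Suppose that $K_Y+\Delta$ is $\mathbb Q$-Cartier. Let $f\colon X\to Y$ be proper and birational with $X$ normal, and let $E_1,\dots,E_s$ be its exceptional prime divisors. Their *discrepancies* $a_j$ are defined by
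$$K_X+\tilde\Delta=f^*(K_Y+\Delta)+\sum_{j=1}^s a_jE_j,\tag{3.1.1}$$
where $\tilde\Delta$ is the strict transform of $\Delta$. They do not depend on the form $\eta$ of 1.3, since replacing $\eta$ by $h\eta$ adds $\operatorname{div}_X(h)$ to both sides.

**Theorem 3.1** ([HW, Theorem 3.3]). *Let $A$ be an F-finite normal local ring, $\Delta\ge0$ a $\mathbb Q$-divisor on $Y=\operatorname{Spec}A$ with $K_Y+\Delta$ $\mathbb Q$-Cartier, and $f\colon X\to Y$ a proper birational morphism with $X$ normal. If $(A,\Delta)$ is F-pure, then all $a_j\ge-1$. If $(A,\Delta)$ is divisorially F-regular, then all $a_j>-1$.*

*Proof.* Fix $E=E_j$ and $a=a_j$. Let $R=\mathcal O_{X,E}$, with valuation $v$, uniformizer $t$ and $p$-basis $x$. Take $\eta=dx$, so that $E$ does not occur in $K_X+\tilde\Delta$. As $A$ is local, $r(K_Y+\Delta)=\operatorname{div}_Y(w)$ for some integer $r>0$ and some $w\in L^\times$. Then (3.1.1) says that $v(w)=-ra$. Fix also a nonzero $b\in A$ vanishing on every component of $\Delta$.

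Let $\phi$ be a $q$-splitting of some $c\in A$, and put $g=G_x(1)$.

(1) *The bound along $E$.* By Lemma 2.1,
$$cg=\sum_I\phi(cx^I)\,x^{I'}.$$
This is the expansion of $cg$ in the monomial basis of $L$ over $L^q$, and one of its coefficients is $\phi(c)=1$. An element of $t^qR$ has all its coefficients in $t^qR^q$. Hence $cg\notin t^qR$, that is, $g\neq0$ and
$$v(c)+v(g)\le q-1.\tag{3.1.2}$$

(2) *The bound on $Y$.* Let $P$ be a height one prime of $A$. Let $y$ be a $p$-basis of $A_P$, write $dx=u\,dy$, and let $h$ be a local equation of $\lfloor(q-1)\Delta\rfloor$ at $P$. By Lemma 2.1,
$$g=u^{q-1}h\sum_I y^{I'}\phi(h^{-1}y^I).$$
The sum lies in $A_P$, because $\phi$ maps $A((q-1)\Delta)_P=h^{-1}A_P$ into $(A_P)^q$. Since $v_P(u)$ is the coefficient of $K_Y$ along $P$, and $P$ is arbitrary,
$$\operatorname{div}_Y(g)\ge(q-1)K_Y+\lfloor(q-1)\Delta\rfloor.\tag{3.1.3}$$

(3) *Comparison.* By (3.1.3) and the choice of $b$, we have $\operatorname{div}_Y(bg)\ge(q-1)(K_Y+\Delta)$. As $A$ is normal, $(bg)^r\in w^{q-1}A\subseteq w^{q-1}R$. Thus $v(b)+v(g)\ge-(q-1)a$, and (3.1.2) gives
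$$a+1\ \ge\ \frac{v(c)-v(b)}{q-1}.\tag{3.1.4}$$

If $(A,\Delta)$ is F-pure, take $c=1$ and let $q\to\infty$. This gives $a\ge-1$.

Suppose that $(A,\Delta)$ is divisorially F-regular. Since $E$ is exceptional, the prime $tR\cap A$ has height $\ge2$. By prime avoidance it contains a nonzero element outside the minimal primes of $A(-\lfloor\Delta\rfloor)$, which have height one. Take for $c$ a power of this element with $v(c)>v(b)$. This gives $a>-1$. $\square$

*Remark 3.2.* The element $b$ serves only to absorb the rounding in (3.1.3). If $(q-1)\Delta$ is integral, we may take $b=1$, and (3.1.4) becomes $a+1\ge v(c)/(q-1)$. This is a quantitative form of [HW, Remark 3.4]. For varieties on which $(q-1)(K_Y+\Delta)$ is Cartier, it is one half of a formula of Cascini, Mustaţă and Schwede recorded by Canton [C].

**Example 3.3.** Let $A$ be the local ring of $k[y_1,\dots,y_n]$ at the origin, with $k$ perfect and $n\ge2$. Let $\Delta=0$, and let $E$ be the exceptional divisor of the blowing-up of the origin. With $x_1=y_1$ and $x_i=y_i/y_1$ for $i\ge2$, we have $dx=y_1^{1-n}dy$, so $a=n-1$.

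Let $c=(y_1\cdots y_n)^{q-1}$, and let $\phi$ take the coefficient of $c$ in the basis $\{y^I\}$. Then $G_y(1)=1$, so $g=y_1^{(1-n)(q-1)}$ and $cg=(x_1\cdots x_n)^{q-1}$. With $b=1$, each of (3.1.2), (3.1.3) and (3.1.4) is an equality.
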